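\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Null}{\mathsf{Null}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\UN}{U^{\mathsf{null}}}

\begin{document}

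\title{The null model structure on cartesian cubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Awodey, Cavallo, Coquand, Riehl, and Sattler that cartesian cubical sets carry a constructive model of homotopy type theory whose Quillen model structure classically presents spaces. We leave the Kan operations of the ordinary cartesian model unchanged, and keep the types that are null for every small type with contractible triangulation. Type formers and univalent universes are then inherited, and the comparison with simplicial sets comes down to the fact that a type which is null for itself is contractible. The proof uses no equivariant fillers, cubical species, or Eilenberg--Zilber theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Constructive models of univalence}

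Homotopy type theory (HoTT) is Martin-L\"of type theory with the univalence axiom \cite{UF}. Its types are meant to be spaces, and Voevodsky's simplicial model \cite{KL} realizes this intention using classical logic. Constructive models were later found in several categories of cubical sets \cite{BCH,CCHM,ABCFHL}. We are concerned with the \emph{cartesian} model of Angiuli, Brunerie, Coquand, Harper, Hou, and Licata \cite{ABCFHL}, whose types we call \emph{Kan types}.

\subsection{Presenting spaces}

The Kan types are the fibrations of a Quillen model structure \cite{CMS,Awo23}, but this model structure does not present spaces. Awodey, Cavallo, Coquand, Riehl, and Sattler \cite{ACCRS} found another model on the same category that does. They ask for fillers of boxes with any number of open directions, chosen equivariantly under permutations of those directions, and they rebuild the interpretation of type theory for this stronger notion. We reach their main theorem by a shorter route.

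\subsection{The null cubical model}

\subsubsection{The obstruction}

Let $T \colon \cSet \to \sSet$ be the triangulation functor. A Kan type $B$ can be \emph{acyclic}, in the sense that $TB$ is contractible, without being contractible itself. A fibrant replacement of the quotient of the square by its symmetry is an example \cite[\S1.5.1]{ACCRS}.

\subsubsection{The remedy}

We make all small acyclic types contractible at once, without asking what they look like. Call a Kan type $A$ \emph{null} if the constant-function map $A \to A^B$ is an equivalence for every small acyclic $B$. The null types are the types of our model. Two observations drive the proof.
\begin{enumerate}
\item Path types of acyclic types are acyclic. It follows in a few lines that the universe of null types is null (Proposition \ref{prop:universe}). Hence the null types model HoTT, and this in turn yields the model structure.
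\item A small type that is both null and acyclic is null for itself, so its identity map is homotopic to a constant. A counting argument removes the size restriction (Proposition \ref{prop:reflect}). Hence $T$ reflects weak equivalences, which is the main point in the comparison with spaces.
\end{enumerate}

\subsection{Results}

We prove the following, which contains \cite[1.6.1]{ACCRS}.

\begin{thm}\label{thm:main}
Constructively, cartesian cubical sets carry a model of HoTT and an associated Quillen model structure. Classically, triangulation is both a left and a right Quillen equivalence from this model structure to the Kan--Quillen model structure on simplicial sets.
\end{thm}

The terms have the same meaning as in \cite{ACCRS}. A \emph{model of HoTT} is a natural model \cite{Awo18} with $\Pi$-types, $\Sigma$-types, identity types, and univalent universes closed under them. A model structure is \emph{associated} to it if the fibrations are the retracts of projections $\Gamma.A \to \Gamma$ of types, and the trivial fibrations are the retracts of projections of contractible types. Our type formers are strictly stable under substitution, and our identity types have the strict computation rule.

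\subsubsection{Outline}

In \S\ref{sec:kan} we recall the ordinary cartesian model and a constructive small object argument. We define the model of HoTT in \S\ref{sec:null}, construct the model structure in \S\ref{sec:model}, and compare it with simplicial sets in \S\ref{sec:spaces}. The two results recalled in \S\ref{sec:kan} predate \cite{ACCRS}. We nevertheless prove them in Appendix \ref{app}, so that the full cost of the argument can be seen. Beyond this we use only the presheaf semantics of type theory \cite{Hof}, elementary facts about equivalences \cite{UF}, and textbook facts about model categories and simplicial sets \cite{Hov}. No result of \cite{ACCRS} is used.

\subsubsection{What is simplified}

The proof in \cite{ACCRS} builds a model in cubical species and transfers its ingredients to cubical sets (\S\S4--5 there). For the type theory, its appendix offers the alternative of checking an equivariance equation for each type former and constructing a new universe. Here no Kan operation is changed, and the new universe is a $\Sigma$-type over the old one. The comparison with spaces in \cite[\S6]{ACCRS} equips simplicial Kan fibrations with equivariant fillers, and decomposes cubical sets into quotients of cubes using generalized Reedy theory. Both steps disappear.

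Classically, the two model structures are the same (Remark \ref{rmk:same}). We do not claim that they agree constructively, and our proof has not been formalized.

\subsubsection{Constructivity}

Outside \S\ref{sec:spaces} we work in constructive set theory with universes \cite{Acz}, including its sets of well-founded trees. We use neither excluded middle, choice, nor power sets. Like \cite{ACCRS}, we assume that there are arbitrarily large universes: every set belongs to one. We fix a universe $\cV_0$ containing $\mathbb{N}$ and call its elements \textbf{small}. All universes $\cV$ below satisfy $\cV_0 \subseteq \cV$.

\subsection{Related work}

The idea of reaching spaces by localizing a cubical model at a left exact modality is due to Sattler \cite{Sat25}; see also \cite{Coq,CHS}. His model lives in presheaves on nonempty finite posets, uses an explicitly constructed modality, and has the further aim of presenting spaces constructively. Cavallo and Sattler \cite{CS} obtain a model of spaces on cubes with one connection, by extending Reedy theory. Both change the base category. What we add is that, on cartesian cubes, the tautological choice of nullifying all small acyclic types suffices and makes the comparison with simplicial sets nearly formal.

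Null types and their closure properties come from Rijke, Shulman, and Spitters \cite{RSS}. Submodels of cubical models made of null or modal types appear in \cite[\S5]{SU} and \cite{CRS}. That closure of the generators under diagonals gives left exactness is a theorem of Anel, Biedermann, Finster, and Joyal \cite{ABFJ}, and Proposition \ref{prop:universe} is a type-theoretic form of it. Deriving a model structure from fibrant universes is Sattler's method \cite{Sat17}; we follow Cisinski \cite{Cis} and Awodey \cite{Awo23} in defining the weak equivalences. Our description of $T$ is Barton's, reported in \cite[\S6.1]{ACCRS}. The counting argument is of a kind familiar from Bousfield \cite{Bou}.

\section{Boxes and Kan types}\label{sec:kan}

This section fixes notation and states the two background results. In \S\ref{ssec:boxes} we describe a general kind of lifting problem and the factorizations it generates. In \S\ref{ssec:cartesian} we recall the ordinary cartesian model.

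\subsection{Cofibrations and boxes}\label{ssec:boxes}

The \textbf{cartesian cube category} $\square$ has objects $I^n$ for $n \geq 0$. A morphism $I^k \to I^n$ is an $n$-tuple of elements of $\{0,1,x_1,\dots,x_k\}$, and composition is substitution. Write $\cSet$ for the category of presheaves on $\square$, and call the elements of a presheaf its \textbf{cubes}.

A \textbf{cofibration} is a monomorphism whose image is decidable in each dimension. Cofibrations are closed under pullback, composition, finite union, and retract. They include the endpoints and the diagonal of $I$, and they are classified by the cubical set $\Phi$ of decidable sieves. A \textbf{trivial fibration} is a map with the right lifting property against all cofibrations.

A \textbf{family} $A$ over $\Gamma$ is a presheaf on the category of elements of $\Gamma$. It has a projection $p_A \colon \Gamma.A \to \Gamma$, and every map is isomorphic to such a projection. We describe families in the extensional type theory of presheaves, where $=$ means strict equality. An \textbf{extension structure} on $A$ is an operation which, given $\gamma : \Gamma$, $\phi : \Phi$, and an element $u$ of $A(\gamma)$ defined when $\phi$ holds, returns an element of $A(\gamma)$ equal to $u$ when $\phi$ holds. This is a solution to the universal lifting problem of a cofibration against $p_A$. So $p_A$ is a trivial fibration exactly when $A$ has an extension structure.

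\begin{defn}
Let $m \colon P \subseteq Q$ be a cofibration between families over $Y$. For $z \colon Z \to Y$, write $m_z \colon P_z \to Q_z$ for the pullback of $Y.P \to Y.Q$ along $z$. An \textbf{$m$-box} is a cofibration of the form
\[ P_z \cup Q_{zc} \subseteq Q_z, \]
where $z \colon Z \to Y$ is any map and $c \colon C \to Z$ is a cofibration. Write $\cR(m)$ for the class of maps with the right lifting property against all $m$-boxes.
\end{defn}

\begin{lem}\label{lem:boxes}
The projection $p_A$ lies in $\cR(m)$ if and only if there is an extension structure on
\[ \textstyle \big\{ f : \prod_{q : Q(y)} A(\gamma q) \ \big|\ f|_{P(y)} = g \big\}, \]
regarded as a family indexed by $y : Y$, $\gamma : Q(y) \to \Gamma$, and $g : \prod_{q : P(y)} A(\gamma q)$.
\end{lem}
\begin{proof}
By transposition, lifting problems of $m$-boxes against $p_A$ correspond to lifting problems of cofibrations $c$ against the projection of this family, and so do their solutions.
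\end{proof}

The small object argument we need is a case of Swan's $W$-types with reductions. It is proved in \S\ref{app:factor}.

\begin{prop}[{\cite{Swan}}]\label{prop:factor}
Every map factors as a cofibration with the left lifting property against $\cR(m)$, followed by a map in $\cR(m)$.
\end{prop}

The boxes of $\emptyset \subseteq 1$ over $1$ are all the cofibrations. Hence, by the retract argument, cofibrations and trivial fibrations form a weak factorization system.

\subsection{The ordinary cartesian model}\label{ssec:cartesian}

Take $m$ to be $\{r\} \subseteq I$, indexed by $r : I$. Its boxes are the \textbf{open boxes}: the union of the graph of a map $Z \to I$ with $C \times I$, included in $Z \times I$. A \textbf{Kan structure} on $A$ is an extension structure as in Lemma \ref{lem:boxes}, that is, on
\[ \textstyle \big\{ f : \prod_{i : I} A(\gamma i) \ \big|\ f r = a \big\} \qquad (r : I,\quad \gamma : I \to \Gamma,\quad a : A(\gamma r)). \]
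A \textbf{Kan type} is a family with a Kan structure. If $A$ is a family over $\Gamma \times I$ with sections $a_0,a_1$ over the two ends, then $\Path_A(a_0,a_1)$ is the family over $\Gamma$ of those $p : \prod_{i:I} A(\gamma,i)$ with $p0 = a_0$ and $p1 = a_1$. We use the same notation when $A$ does not depend on $I$.

\begin{thm}[{\cite{ABCFHL}}]\label{thm:kan}
Cubical sets, Kan types, and their sections form a natural model with unit, $\Sigma$-, $\Pi$-, and identity types, in which function extensionality holds. The first three are computed as for families. Moreover:
\begin{enumerate}
\item\label{kan:path} Path types of Kan types are Kan, and $\Path_A(a,b) \simeq \Id_A(a,b)$ when $A$ does not depend on $I$. If $X$ is any cubical set and $A$ is Kan over $\Gamma \times X$, then $\prod_{x:X} A$ is Kan over $\Gamma$.
\item\label{kan:contr} A Kan type is contractible if and only if it has an extension structure.
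\item\label{kan:univ} For each universe $\cV$, the $\cV$-valued Kan types are closed under unit, $\Sigma$, $\Pi$, $\Id$, and $\Path$, and those over $\Gamma$ are in natural bijection with the maps from $\Gamma$ to a cubical set $U_\cV$. This cubical set is Kan and univalent.
\end{enumerate}
All these operations commute strictly with substitution.
\end{thm}

A proof is given in \S\S\ref{app:formers}--\ref{app:universes}.

\section{The null model of homotopy type theory}\label{sec:null}

In \S\ref{ssec:acyclic} we collect the small acyclic types into one family. In \S\ref{ssec:nulltypes} we show that the types which are null for this family model HoTT.

\subsection{Triangulation and acyclic types}\label{ssec:acyclic}

Extend the coordinates $x_1,\dots,x_n$ of $I^n$ by the convention $x_0 = 1$ and $x_{n+1} = 0$. Define a functor $\iota \colon \Delta \to \square$ by $\iota[n] = I^n$ and, for $\theta \colon [k] \to [n]$,
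\[ \iota(\theta)(x)_j = x_{\#\{l \,\mid\, \theta(l) < j\}}. \]
\textbf{Triangulation} is the restriction functor $T = \iota^* \colon \cSet \to \sSet$. It has adjoints $L \dashv T \dashv N$ given by Kan extension, and $L\Delta^n = I^n$. The $n$-simplices of $TI$ are $x_0,\dots,x_{n+1}$. Sending $x_j$ to the characteristic function of $\{l \in [n] \mid l \geq j\}$ gives an isomorphism $TI \cong \Delta^1$.

\begin{defn}
For a Kan type $B$ over $\Theta$, write $B'$ for the Kan type $\Path_B(b_0,b_1)$ over $\Theta.B.B$. We call $B$ \textbf{acyclic} if each of $Tp_B, Tp_{B'}, Tp_{B''}, \dots$ has the right lifting property against the inclusions $\partial\Delta^n \subseteq \Delta^n$.
\end{defn}

Classically the condition on $Tp_B$ implies the others (Lemma \ref{lem:acyclic}). We impose them all so that $B'$ is acyclic by definition whenever $B$ is.

\begin{con}\label{con:family}
Consider the set of pairs $(\Theta,B)$ of a small cubical set and a small acyclic Kan type over it. Let $\XX$ be the coproduct of the $\Theta$ over this set, and let $\BB$ be the $\cV_0$-valued Kan type over $\XX$ that restricts to $B$ on the summand $(\Theta,B)$. Since $(\Theta.B.B,B')$ is again such a pair, there is a map $d \colon \XX.\BB.\BB \to \XX$ with
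\[ \BB(d(x,b_0,b_1)) = \Path_{\BB(x)}(b_0,b_1). \]
\end{con}

\subsection{Null types}\label{ssec:nulltypes}

We now reason in the type theory of Theorem \ref{thm:kan}. Each argument constructs a term of that theory, so its result is stable under substitution.

\begin{defn}
For a Kan type $A$, put
\[ \textstyle \Null(A) = \prod_{x : \XX} \isEquiv\big(\const \colon A \to A^{\BB(x)}\big). \]
A \textbf{null type} is a Kan type $A$ together with a section of $\Null(A)$.
\end{defn}

Although $\XX$ need not be Kan, $\Null(A)$ is Kan by Theorem \ref{thm:kan}\eqref{kan:path}. It is a proposition in the sense of HoTT, because $\isEquiv$ is one and paths in a product are given pointwise.

\begin{lem}\label{lem:closure}
Null types are closed under equivalence and under the unit, $\Sigma$-, identity, and path type formers. The product of a null family over any Kan type is null.
\end{lem}
\begin{proof}
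Fix $x : \XX$ and put $B = \BB(x)$. Equivalences and the unit type are clear. Under the isomorphism $(\prod_a C(a))^B \cong \prod_a C(a)^B$, the map $\const$ is a product of equivalences. For a sum, $\const$ is the composite
\[ \textstyle \sum_{a:A} C(a) \to \sum_{a:A} C(a)^B \to \sum_{f : A^B} \prod_{b:B} C(fb) \cong \big(\sum_{a:A} C(a)\big)^B. \]
The first map is a fibrewise equivalence, and the second is reindexing along the equivalence $A \to A^B$. Finally, we have equivalences
\[ \Id_A(a_0,a_1) \simeq \Id_{A^B}(\const\,a_0,\const\,a_1) \simeq \Id_A(a_0,a_1)^B, \]
whose composite is homotopic to $\const$ by path induction. Path types of $A$ are equivalent to its identity types.
\end{proof}

The Kan type $\UN_\cV = \sum_{A : U_\cV} \Null(A)$ represents the $\cV$-valued null types.

\begin{prop}\label{prop:universe}
The type $\UN_\cV$ is univalent and null.
\end{prop}
\begin{proof}
As $\Null(A)$ is a proposition, the projection $\UN_\cV \to U_\cV$ induces equivalences on identity types. So univalence is inherited from $U_\cV$.

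Fix $x : \XX$ and put $B = \BB(x)$. Since $B$ is $\cV$-valued, Lemma \ref{lem:closure} gives a map $\Pi \colon (\UN_\cV)^B \to \UN_\cV$. We show that it is a homotopy inverse of $\const$. In one direction, $\Pi(\const\,A) = A^B \simeq A$ because $A$ is null. In the other, let $C : B \to \UN_\cV$ and $b_0 : B$. Each $C(b)$ is null for $\Path_B(b_0,b)$ by Construction \ref{con:family}, so
\[ \textstyle \prod_{b:B} C(b) \ \simeq\ \prod_{b:B} C(b)^{\Path_B(b_0,b)} \ \simeq\ \prod_{b:B} C(b)^{\Id_B(b_0,b)} \ \simeq\ C(b_0). \]
Univalence and function extensionality turn these equivalences into the two required homotopies.
\end{proof}

\begin{thm}\label{thm:hott}
Cubical sets, null types, and their sections form a model of HoTT.
\end{thm}
\begin{proof}
Lemma \ref{lem:closure} lifts the type formers to null types. Their terms, and hence their introduction, elimination, and computation rules, are those of the underlying Kan types. By Proposition \ref{prop:universe}, each $\UN_\cV$ is a univalent type of the model. It is closed under the type formers because it represents the $\cV$-valued null types.
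\end{proof}

\section{The null model structure on cubical sets}\label{sec:model}

We characterize null types by a lifting property in \S\ref{ssec:cones}, which supplies the second weak factorization system. In \S\ref{ssec:weq} we deduce the model category axioms from the type theory.

\subsection{Cones and fibrations}\label{ssec:cones}

The \textbf{cone} $C\BB$ is the pushout of $1 \leftarrow \BB \times \{0\} \to \BB \times I$ in families over $\XX$. Its elements over a given cube are the apex $*$ and the pairs $(b,i)$ with $i \neq 0$. Thus $\BB \times \{1\} \subseteq C\BB$ is a cofibration. We call its boxes \textbf{cone boxes}.

\begin{defn}
A \textbf{fibration} is a map with the right lifting property against open boxes and cone boxes. A map is \textbf{anodyne} if it has the left lifting property against fibrations.
\end{defn}

These classes form a weak factorization system, by Proposition \ref{prop:factor} applied to the coproduct of the two generating cofibrations over $I + \XX$. Boxes are cofibrations, so trivial fibrations are fibrations and anodyne maps are cofibrations.

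\begin{lem}\label{lem:fibrations}
The fibrations are the maps isomorphic to projections of null types. The trivial fibrations are those isomorphic to projections of contractible null types.
\end{lem}
\begin{proof}
Lifting against open boxes amounts to admitting a Kan structure, so let $A$ be a Kan type over $\Gamma$. For cone boxes, the family of Lemma \ref{lem:boxes} is indexed by $x : \XX$, $\gamma : C\BB(x) \to \Gamma$, and $g : \prod_b A(\gamma(b,1))$, and it is isomorphic to the Kan type
\[ \textstyle E = \sum_{a : A(\gamma *)} \prod_{b : \BB(x)} \Path_{A(\gamma(b,-))}(a, gb). \]
By Theorem \ref{thm:kan}\eqref{kan:contr}, $p_A$ is a fibration exactly when $E$ is contractible.

For constant $\gamma$, the type $E$ is equivalent to the homotopy fibre of $\const$ at $g$. So if $E$ is contractible, then $A$ is null. Conversely, let $A$ be null and $\gamma$ arbitrary. For each $b$, the Kan structure of $A$ is an extension structure on $\sum_a \Path_{A(\gamma(b,-))}(a,gb)$, so this type is contractible. Let $hb : A(\gamma *)$ be the first component of its centre. Then $\Path_{A(\gamma(b,-))}(a,gb) \simeq \Id(a,hb)$ by \cite[5.8.2]{UF}. Hence $E$ is equivalent to the homotopy fibre of $\const$ at $h$, which is contractible.

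The second claim follows from the first and Theorem \ref{thm:kan}\eqref{kan:contr}.
\end{proof}

\subsection{Weak equivalences}\label{ssec:weq}

Call $Z$ \textbf{fibrant} if $Z \to 1$ is a fibration. For such $Z$, homotopy with respect to the cylinder $X \times I$ is an equivalence relation on maps $X \to Z$, since paths are equivalent to identifications. Write $[X,Z]$ for the quotient.

\begin{defn}
A map $X \to Y$ is a \textbf{weak equivalence} if $[Y,Z] \to [X,Z]$ is bijective for all fibrant $Z$.
\end{defn}

Weak equivalences evidently satisfy 2-of-3 and are closed under retracts.

\begin{lem}\label{lem:easy}
Trivial fibrations and anodyne maps are weak equivalences.
\end{lem}
\begin{proof}
A trivial fibration $X \to Y$ is a homotopy equivalence, by lifting against $\emptyset \to Y$ and then against $X \times \{0,1\} \to X \times I$. For an anodyne map $X \to Y$, the function $[Y,Z] \to [X,Z]$ is surjective by lifting against $Z \to 1$. It is injective by lifting against $Z^I \to Z \times Z$, which is a fibration by Lemmas \ref{lem:closure} and \ref{lem:fibrations}.
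\end{proof}

\begin{lem}\label{lem:trivial}
A fibration that is a weak equivalence is a trivial fibration.
\end{lem}
\begin{proof}
Write the fibration as $p_A$ for a null type $A$ over $\Gamma$, classified by a map $\Gamma \to \UN_\cV$. Factor this map as an anodyne map $j \colon \Gamma \to \bar\Gamma$ followed by a fibration. Then $A$ is the restriction of a null type $\bar A$ over $\bar\Gamma$, and $\bar\Gamma$ is fibrant by Proposition \ref{prop:universe}.

The map $\Gamma.A \to \bar\Gamma.\bar A$ is also anodyne. To see this it suffices to extend sections along it, for any null type $C$ over $\bar\Gamma.\bar A$. A section of $C$ over $\Gamma.A$ is a section of the null type $\prod_{\bar A} C$ over $\Gamma$, and this extends along $j$.

By Lemma \ref{lem:easy} and 2-of-3, $p_{\bar A}$ is a weak equivalence between fibrant objects. By the Yoneda lemma it is a homotopy equivalence. In the type theory, this says that the projection $\sum_{\bar\Gamma} \bar A \to \bar\Gamma$ has a quasi-inverse. Hence $\bar A$ is contractible \cite[4.2.3, 4.2.6, 4.8.1]{UF}, and so is its restriction $A$.
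\end{proof}

\begin{thm}\label{thm:model}
The cofibrations, fibrations, and weak equivalences form a Quillen model structure on $\cSet$, associated to the model of Theorem \ref{thm:hott}.
\end{thm}
\begin{proof}
Given the two weak factorization systems and Lemmas \ref{lem:easy} and \ref{lem:trivial}, it remains to see that a cofibration $f$ which is a weak equivalence is anodyne. Write $f = pj$ with $j$ anodyne and $p$ a fibration. Then $p$ is a weak equivalence, hence a trivial fibration. So $f$ lifts against $p$ and is a retract of $j$. The model structure is associated to the model by Lemma \ref{lem:fibrations}, since both classes of fibrations are closed under retracts.
\end{proof}

We call it the \textbf{null model structure}.

\section{The equivalence with simplicial sets}\label{sec:spaces}

From now until the appendix we reason classically, so that every monomorphism is a cofibration. The term \emph{Kan fibration} always refers to simplicial sets. In \S\ref{ssec:preserve} we record what $T$ preserves, and in \S\ref{ssec:reflect} we show that it reflects weak equivalences.

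\subsection{Properties of triangulation}\label{ssec:preserve}

\begin{lem}\label{lem:horns}
The functor $L$ preserves monomorphisms and takes horn inclusions to open boxes. Hence $T$ takes projections of Kan types to Kan fibrations, and trivial fibrations to trivial Kan fibrations.
\end{lem}
\begin{proof}
For nonempty $F \subseteq [n]$, the functor $L$ takes the face $\Delta^F \subseteq \Delta^n$ to the subobject of $I^n$ on which $x_j = x_{j+1}$ for all $j \in [n] \setminus F$. A cube $x$ of $I^n$ therefore lies in a least such subobject, given by $F = \{j \mid x_j \neq x_{j+1}\}$; this set is nonempty because $x_0 \neq x_{n+1}$. A subcomplex $K \subseteq \Delta^n$ is the colimit of its faces, and in $LK$ each representative of $x$ is identified with the one in that least face. So $LK \to I^n$ is monic. Taking $K = \partial\Delta^n$ and passing to cell complexes shows that $L$ preserves monomorphisms.

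It also follows that $L\Lambda^n_k \subseteq I^n$ is defined by $\bigvee_{j \neq k} (x_j = x_{j+1})$. Put $l = \max(k,1)$. The coordinate $x_l$ occurs in exactly one of these equations, which describes the graph of a map $I^{n-1} \to I$ in the remaining coordinates. The other equations describe a subobject of the form $C \times I$. This is an open box.
\end{proof}

\begin{lem}\label{lem:unit}
The unit $K \to TLK$ is a weak equivalence for every simplicial set $K$.
\end{lem}
\begin{proof}
For $K = \Delta^n$ it is a map $\Delta^n \to (TI)^n$ between weakly contractible objects. Since $TL$ preserves colimits and monomorphisms, the gluing lemma gives the claim for finite-dimensional $K$ by induction on dimension. The general case follows by taking the union of the skeleta.
\end{proof}

\begin{lem}\label{lem:acyclic}
If $B$ is a Kan type over $\Theta$ and $Tp_B$ is a weak equivalence, then $B$ is acyclic.
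\end{lem}
\begin{proof}
By Lemma \ref{lem:horns}, $Tp_B$ is a trivial Kan fibration. The composite $\Theta.B.B.B' \to \Theta.B.B \to \Theta.B$ is a trivial fibration, by the Kan structure of $B$ with $\gamma$ constant and $r = 0$. Its second factor is a pullback of $p_B$. So $T$ takes both the composite and the second factor to trivial Kan fibrations, and $Tp_{B'}$ is a weak equivalence. Now repeat with $B'$.
\end{proof}

\begin{lem}\label{lem:left}
The functor $T$ takes anodyne maps to trivial cofibrations.
\end{lem}
\begin{proof}
It suffices to treat open boxes and cone boxes, for then $N$ takes Kan fibrations to fibrations. Let $m \colon P \subseteq Q$ over $Y$ be either generating cofibration, and let $z \colon Z \to Y$. We claim that $TP_z \to TZ$ and $TQ_z \to TZ$ are weak equivalences.

For open boxes these are an isomorphism and the projection $TZ \times TI \to TZ$. For cone boxes, the first is a pullback of $Tp_\BB$, which is a trivial Kan fibration by the definition of $\BB$. The second has the apex as a section, and this section is a pushout of the trivial cofibration $TP_z \times \{0\} \to TP_z \times TI$.

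Thus every $Tm_z$ is a trivial cofibration. In the factorization $P_z \to P_z \cup Q_{zc} \to Q_z$ of $m_z$, the first map is a pushout of $m_{zc}$. By 2-of-3, $T$ takes the second to a trivial cofibration.
\end{proof}

\subsection{Acyclic null types are contractible}\label{ssec:reflect}

\begin{prop}\label{prop:reflect}
If $p$ is a fibration and $Tp$ is a weak equivalence, then $p$ is a trivial fibration.
\end{prop}
\begin{proof}
By Lemma \ref{lem:horns}, $Tp$ is a trivial Kan fibration, so $p$ lifts against the inclusions $L\partial\Delta^n \subseteq I^n$. By adjoining one cube at a time, every monomorphism is a transfinite composite of pushouts of inclusions $K \subseteq \Theta$ with $\Theta$ countable, and we may take $\Theta$ small. Pull $p$ back to such a $\Theta$. We obtain a null type $A$ over $\Theta$ whose projection lifts against each $L\partial\Delta^n \subseteq I^n$, and we must extend a given section $u$ of $A$ from $K$ to $\Theta$.

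Consider lifting problems against $p_A$ of two kinds: those of open boxes with $Z$ representable, which the Kan structure solves, and those of the inclusions $L\partial\Delta^n \subseteq I^n$, for which we choose solutions. Let $B \subseteq A$ be the least subfamily that contains the image of $u$ and contains the solution of each such problem whose top map lands in $B$. There are at most $2^{\aleph_0}$ inclusions involved, all between countable cubical sets. So $B$ is reached after $\omega_1$ rounds of adjoining solutions, and it has at most $2^{\aleph_0}$ cubes, since $(2^{\aleph_0})^{\aleph_0} = 2^{\aleph_0}$. Up to isomorphism, $B$ is therefore small.

By construction the Kan structure of $A$ restricts to $B$, and $Tp_B$ is a trivial Kan fibration. By Lemma \ref{lem:acyclic}, $(\Theta,B)$ is one of the pairs of Construction \ref{con:family}. Hence $\const \colon A \to A^B$ is an equivalence over $\Theta$. In particular, the inclusion $B \to A$ is fibrewise homotopic to the constant map at some section $a$ of $A$. Restricting the homotopy along $u$ gives a path from $a|_K$ to $u$. Together with $a$, this defines a section of $A$ over the open box $\Theta \times \{0\} \cup K \times I$. Fill the box and restrict to $\Theta \times \{1\}$ to extend $u$.
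\end{proof}

\begin{thm}\label{thm:spaces}
A map $f$ of cubical sets is a weak equivalence if and only if $Tf$ is. Both $L \dashv T$ and $T \dashv N$ are Quillen equivalences between the null and Kan--Quillen model structures.
\end{thm}
\begin{proof}
Write $f = pj$ with $j$ anodyne and $p$ a fibration. Then $f$ is a weak equivalence exactly when $p$ is a trivial fibration. By Lemma \ref{lem:horns} and Proposition \ref{prop:reflect}, this holds exactly when $Tp$ is a weak equivalence. By Lemma \ref{lem:left}, that holds exactly when $Tf$ is one.

The two adjunctions are Quillen by Lemmas \ref{lem:horns} and \ref{lem:left}. A map $LK \to X$ is a weak equivalence if and only if $TLK \to TX$ is, and by Lemma \ref{lem:unit} this holds if and only if the transpose $K \to TX$ is. So $L \dashv T$ is a Quillen equivalence. Thus $T$ induces an equivalence of homotopy categories, and $T \dashv N$ is a Quillen equivalence too.
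\end{proof}

Theorems \ref{thm:hott}, \ref{thm:model}, and \ref{thm:spaces} together prove Theorem \ref{thm:main}.

\begin{rmk}\label{rmk:same}
By \cite[\S6]{ACCRS}, the equivariant model structure also has the monomorphisms as cofibrations and has its weak equivalences created by $T$. Classically it therefore equals the null model structure.
\end{rmk}

\appendix

\section{Proofs of the background results}\label{app}

We prove Theorem \ref{thm:kan} and Proposition \ref{prop:factor}, constructively. The arguments are known. The type formers follow \cite{ABCFHL}, with Swan's identity types \cite[\S9.1]{CCHM}. The universe is that of \cite{LOPS}, realignment is as in \cite{OP}, and the extension of equivalences is the gluing construction of \cite{CCHM} in the form of \cite{Sat17}. The proof that the universe is Kan follows \cite[\S2.12]{ABCFHL}, as organized in \cite[\S3.6]{ACCRS}. The factorization follows \cite{Swan}.

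\subsection{Type formers}\label{app:formers}

Write $A[\phi \mapsto u]$ for the elements of $A$ that equal $u$ when $\phi$ holds. Extension structures pass to dependent sums, to products indexed by any family, and from $A$ to $A[\phi \mapsto u]$ by taking unions of cofibrations. We describe a use of a Kan structure as \emph{filling along $\gamma$ from $a$ at $r$, subject to $\phi \mapsto u$}. The constructions below are pointwise in $\gamma$, so they commute with substitution.

\subsubsection{Sums, products, and paths}

An extension structure gives a Kan structure: at each $i$, extend $[i = r \mapsto a,\ \phi \mapsto ui]$. This covers the unit type. Kan structures clearly pass to retracts. For a $\Sigma$-type, fill the first component and then the second. For $\prod_{x:X} A$, fill along $(\gamma,x)$ for each $x$. For $\Path_A(a_0,a_1)$, do the same for each $j : I$, subject also to $j = 0 \mapsto a_0\gamma$ and $j = 1 \mapsto a_1\gamma$.

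For $\prod_A C$, we must fill from $f$ at $r$ subject to $\phi \mapsto u$. Given $i : I$ and $a : A(\gamma i)$, fill from $a$ at $i$ to get $\tilde a : \prod_k A(\gamma k)$. Then fill in $C$ along $(\gamma,\tilde a)$ from $f(\tilde a r)$ at $r$, subject to $\phi \mapsto \lambda k.\, u\,k\,(\tilde a k)$. The value at $i$ defines the filler at $(i,a)$. It equals $fa$ if $i = r$, and $u\,i\,a$ if $\phi$ holds.

\subsubsection{Identity types}

Let $\Id_A(a,b)$ consist of pairs $(p,\phi)$, where $p : \Path_A(a,b)$ and $\phi : \Phi$ implies that $p$ is constant. Let $\refl$ be the constant path paired with $\top$. For fixed $p$, the admissible $\phi$ have an extension structure: extend $\phi$, defined when $\psi$ holds, by $\psi \wedge \phi$. So $\Id_A(a,b)$ is Kan. Moreover $S = \sum_b \Id_A(a,b)$ has an extension structure, because the Kan structure of $A$ gives one on $\sum_b \Path_A(a,b)$.

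Put $s_0 = (a,\refl)$. An element $s = (b,p,\phi)$ of $S$ equals $s_0$ when $\phi$ holds. So we get a path $h_s$ in $S$ by extending $[(i = 0) \vee \phi \mapsto s_0,\ i = 1 \mapsto s]$ at each $i$. Given a Kan type $D$ over $S$ and $e : D(s_0)$, define the eliminator at $s$ by filling along $h_s$ from $e$ at $0$, subject to $\phi \mapsto \lambda i.\,e$, and evaluating at $1$. At $s_0$ it returns $e$.

\subsubsection{Contractibility}

Since $\Id$ and $\Path$ map to each other, either may be used to define contractibility. Suppose that a Kan type has a centre $c$ and paths $h_a$ from $c$ to each $a$. To extend $\phi \mapsto u$, fill from $c$ at $0$ subject to $\phi \mapsto h_u$ and evaluate at $1$. Conversely, an extension structure gives a centre $c$ by taking $\phi = \bot$, and gives paths by extending $[i = 0 \mapsto c,\ i = 1 \mapsto a]$. This proves \eqref{kan:contr}. It follows that $\Id \to \Path$ is the projection of a contractible type, hence an equivalence, which completes \eqref{kan:path}. It also follows that products of contractible types are contractible, which implies function extensionality \cite[4.9.5]{UF}.

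\subsection{Universes}\label{app:universes}

The type formers listed in \eqref{kan:univ} preserve $\cV$-valued families. These families are represented by the cubical set $V$ whose $n$-cubes are the $\cV$-valued families over $I^n$. A Kan structure on $A \colon \Gamma \to V$ is a lift of $A^I \colon \Gamma^I \to V^I$ through a fixed map $M \to V^I$, whose fibre over a line of types consists of the filling operations for that line. Since $(\Gamma^I)_n = \Gamma_{n+1}$, the functor $(-)^I$ has a right adjoint $R$. Hence $U = V \times_{R(V^I)} RM$ represents the $\cV$-valued Kan types.

\begin{lem}\label{lem:eep}
The family $\sum_{A : U} (A \simeq B)$, indexed by $B : U$, has an extension structure.
\end{lem}
\begin{proof}
Let $\Gamma_0 \subseteq \Gamma$ be a cofibration classified by $\phi$. We are given $\cV$-valued Kan types $B$ over $\Gamma$ and $A$ over $\Gamma_0$, a map $e \colon A \to B$ over $\Gamma_0$, and $w : \isEquiv(e)$. We must extend $(A,e,w)$ to $\Gamma$. Write $(-)^\phi$ for the dependent product along $\Gamma_0 \subseteq \Gamma$. Put $G = \sum_{a : A^\phi} B[\phi \mapsto ea]$, with second projection $g \colon G \to B$. Over $\Gamma_0$, the pair $(G,g)$ is isomorphic to $(A,e)$. For $b : B$ we have
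\[ F(b) := \sum_{x : G} \Path(gx,b) \ \cong \sum_{(a,p) \,:\, (\sum_{a:A} \Path(ea,b))^\phi} \{q : I \to B \mid q1 = b\}[\phi \mapsto p]. \]
The base of the sum on the right has an extension structure because $e$ is an equivalence, and the summands have one because $B$ is Kan. So $F$ has an extension structure and $\sum_b F(b)$ is Kan. Constant paths exhibit $G$ as a retract of this sum, so $G$ is Kan.

Next we make $G$ restrict to $A$ strictly. Since $\Gamma_0$ is decidable, we may replace the sets $G(\gamma)$ by $A(\gamma)$ for the cubes $\gamma$ of $\Gamma_0$, transporting all structure. The inclusion $\Gamma_0^I \subseteq \Gamma^I$ is a cofibration. So we may modify the Kan structure by filling subject to one more constraint: if $\gamma$ lies in $\Gamma_0^I$, the result is the filler given by $A$. Now $(G,g)$ extends $(A,e)$, Kan structure included.

Finally, $g$ is an equivalence because $F$ is contractible. Thus the proposition $\isEquiv(g)$ is contractible, and $w$ extends by \eqref{kan:contr}.
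\end{proof}

To see that $U$ is Kan, suppose given $r : I$, $B : U$, and a line $A : I \to U$ defined when $\phi$ holds, with $Ar = B$. Equivalences form a Kan type over $U \times U$. When $\phi$ holds, fill in this type along $i \mapsto (Ai,B)$ from the identity at $r$, obtaining $e_i : Ai \simeq B$. For each $i$, use Lemma \ref{lem:eep} to extend
\[ [\,i = r \mapsto (B,\mathrm{id}),\quad \phi \mapsto (Ai,e_i)\,]. \]
The first components form the required filler. Now $\sum_{A:U}(A \simeq B)$ is a Kan type with an extension structure, so it is contractible. This is univalence \cite[5.8.2]{UF}, and Theorem \ref{thm:kan} is proved.

\subsection{Factorizations}\label{app:factor}

The $m$-boxes are the pullbacks of the single cofibration $\{q \mid q \in P(y) \vee \phi\} \subseteq Q(y)$ over $Y \times \Phi$. We rename this cofibration $m \colon P \subseteq Q$ and its base $Y$. The class $\cR$ of Proposition \ref{prop:factor} then consists of the maps that lift against every $m_z$.

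A \textbf{label} of dimension $n$ over $\Gamma$ is a triple $o = (y,\gamma,q)$, where $y \colon I^n \to Y$, $\gamma \colon Q_y \to \Gamma$, and $q$ is a section of $Q_y \to I^n$. It is \textbf{reducible} if $q$ lies in $P_y$, which is decidable. A map $\alpha \colon I^k \to I^n$ acts on labels by pullback, preserves reducibility, and induces $\bar\alpha \colon P_{y\alpha} \to P_y$. By considering the universal lifting problem, a map $E \to \Gamma$ lies in $\cR$ exactly when there is an operation assigning to each label $o$ and each $u \colon P_y \to E$ over $\gamma$ a cube $\fil(o,u)$ over $\gamma q$, such that
\[ \fil(o,u)\,\alpha = \fil(o\alpha,u\bar\alpha), \qquad \fil(o,u) = u(q) \ \text{ if $o$ is reducible.} \tag{$*$} \]

\subsubsection{The construction}

Let $f \colon A \to \Gamma$. Consider the well-founded trees whose leaves are cubes $a$ of $A$ and whose nodes are pairs $[o,u]$, with $o$ an irreducible label and $u$ a function from the cubes of $P_y$ to trees. Such a tree \emph{lies over} the cube $fa$ or $\gamma q$ respectively. For any label $o$, put $\fil(o,u) = u(q)$ if $o$ is reducible and $\fil(o,u) = [o,u]$ otherwise. Let $\alpha$ act on leaves as in $A$, and on nodes by $[o,u]\alpha = \fil(o\alpha,u\bar\alpha)$.

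Define \emph{good} trees recursively. Leaves are good. A node $[o,u]$ is good if each $u(p)$ is good, lies over $\gamma p$, and satisfies $u(p)\beta = u(p\beta)$ for all $\beta$. If $u$ meets these conditions, then so does $u\bar\alpha$, and $\fil(o,u)$ is good and satisfies $(*)$. Indeed, the first equation holds by definition if $o$ is irreducible, and by naturality of $u$ otherwise. Consequently the action preserves good trees and is functorial on them. They form a cubical set $W$, and $f$ factors as $A \to W \to \Gamma$ with the second map in $\cR$. The first map is a cofibration, since being a leaf is decidable.

\subsubsection{The lifting property}

As $\cR$ is stable under pullback, it suffices to extend a section $s$ from $A$ to $W$, for any map $E \to W$ with an operation $\fil'$ satisfying $(*)$. For a good node $[o,u]$, the operation $\fil$ extends $u$ to a map $\hat u \colon Q_y \to W$, compatibly with the action of $\square$. So $o_u = (y,\hat u,q)$ is a label over $W$, and $\hat u q = [o,u]$. Extend $s$ recursively to a partial function by
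\[ s[o,u] = \fil'(o_u, su), \]
defined whenever $su$ is a total map of cubical sets over $u$.

We show by induction on $t \in W$ that, for all $\alpha$, the cube $s(t\alpha)$ is defined, lies over $t\alpha$, and equals $s(t)\alpha$. This is clear for leaves. For $t = [o,u]$, the inductive hypothesis makes $su$ a total map over $u$. Then $s(t\alpha) = \fil'(o_u\alpha,su\bar\alpha)$: by definition if $o\alpha$ is irreducible, and by the second equation of $(*)$ otherwise. The first equation of $(*)$ completes the induction. So $s$ is the required section, and Proposition \ref{prop:factor} is proved.

\end{document}
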